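\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\title{On the signs of the Taylor coefficients of $L$-functions of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show under GRH that the central Taylor coefficients of the $L$-function of an elliptic curve of conductor $N$ alternate in sign up to an explicit index $\log N+O(1)$, and unconditionally that the alternation stops there. For the quadratic twists of any elliptic curve over $\BQ$, we prove without any hypothesis that the alternation holds from the index $m_0$ up to this threshold, outside a proportion $O(e^{-cm_0})$ of the twists. Moreover, for almost all $d$, the twist by $d$ has no vanishing coefficient with index between $\Psi(|d|)$ and $|d|^{1/2}$, however slowly $\Psi$ tends to infinity.
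\end{abstract}

\section{Introduction}

Let $E/\BQ$ be an elliptic curve with conductor $N$, root number $\omega$ and analytic rank $r$. By modularity $L(E,s)$ is entire, and we write
\[
L(E,s)=\sum_{m\ge r}c_m(s-1)^m .
\]
The Birch and Swinnerton-Dyer conjecture describes $c_r$. Our subject is the later coefficients, and the \emph{sign rule}
\begin{equation}\label{rule}
\omega(-1)^m c_m>0 .
\end{equation}
Let $\cD(X)$ be the set of squarefree integers $d$ with $|d|\le X$. The invariants of the quadratic twist $E^{(d)}$ are denoted by $N_d$, $\omega_d$, $r_d$ and $c_m^{(d)}$. Note that $N_d\asymp_E d^2$.

Wei and Zhai \cite[Theorem 1.1]{WZ} deduced from the Riemann Hypothesis for $L(E^{(d)},s)$ that \eqref{rule} holds for $r_d\le m\le h$ once $|d|\ge 2\pi N^{-1/2}\exp(e^{\gamma+1}h^3)$, where $\gamma$ is Euler's constant. This is a range $m\ll(\log|d|)^{1/3}$. Without any hypothesis they showed, for fixed $m$, that $c_m^{(d)}\ne0$ for $\gg X/\log X$ twists with $|d|\le X$ \cite[Theorem 1.2]{WZ}. The cases $m=0,1$ are governed by Goldfeld's conjecture. A proof of it, building on Smith \cite{Sm}, has been announced by OpenAI \cite{OA1}; see also Burungale--Tian \cite{BT}.

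More is known about the \emph{completed} $L$-function. Its central derivatives are nonnegative under GRH, by Yun--Zhang \cite{YZ}. Kowalski--Michel--VanderKam \cite{KMV} proved that its high derivatives of the right parity rarely vanish in the level aspect. For quadratic twists, OpenAI \cite{OA2} used these derivatives to bound the number of $d$ with $r_d>k$ by $O(X/k^2)$, for $k\le(\log X)^{3/5}$. Such nonvanishing results do not decide whether $c_m^{(d)}$ vanishes, since it is a linear combination of all the completed derivatives of order at most $m$.

We first find the exact range of the sign rule. Put
\[
h(E)=\log\frac{N}{4\pi^2}+1-2\gamma+\frac{L'}{L}(E,2)=\log N+O(1).
\]

\begin{theorem}\label{thm1}
There is an absolute constant $C_*$ such that the following hold for every elliptic curve $E/\BQ$ of conductor $N\ge C_*$.
\begin{itemize}
\item[(i)] Unconditionally, \eqref{rule} holds for $0.51\log N\le m\le h(E)-C_*/\log N$, and the opposite strict inequality holds for $h(E)+C_*/\log N\le m\le\frac32\log N$.
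\item[(ii)] If $L(E,s)$ satisfies the Riemann Hypothesis, then \eqref{rule} holds for all $r\le m\le h(E)-C_*/\log N$.
\end{itemize}
\end{theorem}

Thus the condition on $|d|$ in \cite[Theorem 1.1]{WZ} can be replaced by $|d|\gg_E e^{h/2}$, and this is best possible up to the constant. Our main result removes the Riemann Hypothesis, over the whole range, at the cost of an exponentially small proportion of the twists.

\begin{theorem}\label{thm2}
There is an absolute constant $c>0$ with the following property. Let $E/\BQ$ be any elliptic curve, and let $X\ge2$ and $m_0\ge1$. For all but $O_E(Xe^{-cm_0})$ of the $d\in\cD(X)$ we have
\[
\omega_d(-1)^mc_m^{(d)}>0\qquad\text{for every $m$ with }\ m_0\le m\le h(E^{(d)})-\frac{C_*}{\log N_d}.
\]
In particular, uniformly for $0\le m\le\log X$,
\begin{equation}\label{count}
\#\{d\in\cD(X): c_m^{(d)}=0\}\ll_E Xe^{-cm}.
\end{equation}
\end{theorem}

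Since $r_d>m$ forces $c_m^{(d)}=0$, the bound \eqref{count} also sharpens the estimate of \cite{OA2} quoted above. Beyond the threshold the signs oscillate, but nonvanishing persists much further.

\begin{theorem}\label{thm3}
Let $E/\BQ$ be any elliptic curve, and let $\Psi(x)\to\infty$ as $x\to\infty$. For all but $o(X)$ of the $d\in\cD(X)$ we have
\[
c_m^{(d)}\neq0\qquad\text{for every $m$ with }\ \Psi(|d|)\le m\le|d|^{1/2}.
\]
Under the Riemann Hypothesis for the twists, $\Psi(|d|)$ may be replaced by $r_d$.
\end{theorem}

\begin{remark}
For $y^2=x^3-193^2x$ one has $\log(N/4\pi^2)+1-2\gamma=10.16\ldots$. In the expansion computed in \cite[Remark 2]{WZ}, the sign rule holds for $m\le10$ and fails for $m=11$.
\end{remark}

\begin{remark}
Wei and Zhai conjecture that $c_m^{(d)}\ne0$ for all $d$ and all $m\ge r_d$. We do not prove this, nor do we obtain density exactly one for a fixed $m$. The bound \eqref{count} has content only when $m$ exceeds a constant depending on $E$.
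\end{remark}

Theorem \ref{thm1} is proved in Section 2, and Theorems \ref{thm2} and \ref{thm3} in Section 4. The mean values in Section 3 rest on the Poisson summation method of Soundararajan \cite{S} and Soundararajan--Young \cite{SY}, on Li's inflation by prime squares \cite{Li}, and on mollifiers of the type used by Radziwi\l\l--Soundararajan \cite{RS}. The plan of cutting a completed derivative into pieces, with shorter mollifiers for longer pieces and none for the last, is that of \cite{OA2}. We add two things to it. Maximal inequalities give exponentially small exceptional sets for all orders at once. Also, a single Euler product is shown to control all completed derivatives down to the second, which leaves only the two whose signs are known. No result of \cite{OA1,OA2} is assumed.

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. Those with a numerical subscript are fixed, and are unrelated to the coefficients $c_m$.

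\section{Preliminary results}

\subsection{The coefficients of a single curve}

In this subsection implied constants do not depend on the curve, and $N$ is large. Put $Q=\sqrt N/2\pi$, $\cL=\log Q$, $\ell=2\cL$ and $a_m=\omega(-1)^mc_m$. Write
\[
\xi(z)=Q^z\Gamma(1+z)L(E,1+z)=\sum_k b_kz^k,\qquad \frac{Q^z}{\Gamma(1-z)}=\sum_jg_jz^j .
\]
The functional equation $\xi(-z)=\omega\xi(z)$ gives
\[
\sum_m a_mz^m=\omega L(E,1-z)=\frac{\xi(z)Q^z}{\Gamma(1-z)}=e^{\ell z}\Omega(z),\qquad
\Omega(z)=\frac{\sin\pi z}{\pi}\Gamma(z)\Gamma(1+z)L(E,1+z).
\]
Consequently
\begin{equation}\label{conv}
a_m=\sum_{k\le m}b_kg_{m-k},\qquad b_k=(1+\omega(-1)^k)\beta_k,\qquad
\beta_k=\frac1{2\pi i}\int_{(2)}\xi(z)\frac{dz}{z^{k+1}} .
\end{equation}
For $\sigma>1/2$, the function $L(E,1-z)$ grows at most like $|z|^{2\sigma}$ in $\Re z\le\sigma$. Hence also
\begin{equation}\label{line}
a_m=\frac1{2\pi i}\int_{(\sigma)}e^{\ell z}\Omega(z)\frac{dz}{z^{m+1}}\qquad(1/2<\sigma\le m/4).
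\end{equation}

\begin{lemma}\label{pos}
We have $b_0\ge0$ and $b_1\ge0$. Under the Riemann Hypothesis for $L(E,s)$, every $b_k$ is nonnegative.
\end{lemma}

These facts are known. The inequality $b_0=L(E,1)\ge0$ is in \cite{Guo}. If $\omega=1$ then $b_1=0$. If $\omega=-1$ then $b_1=L'(E,1)$, which is nonnegative by the Gross--Zagier formula \cite{GZ} over a Heegner field whose twist has nonzero, hence positive, central value \cite{BFH}. The last assertion is \cite[Proposition B.1]{YZ}.

\begin{lemma}\label{gj}
For $0\le j\le0.99\cL$ we have $g_j>0$ and $g_j\asymp\cL^j/j!$. For all $j$ we have $g_j\ll Q$.
\end{lemma}

\begin{proof}
Logarithmic differentiation gives $jg_j=(\cL-\gamma)g_{j-1}-\sum_{n=2}^j\zeta(n)g_{j-n}$. Fix $\theta>1$ and put $K=\gamma+\sum_{n\ge2}\zeta(n)\theta^{1-n}$. If $g_n\ge\theta g_{n-1}$ for $1\le n<j$, then
\[
(\cL-K)g_{j-1}\le jg_j\le\cL g_{j-1}.
\]
By induction this holds as long as $\theta j\le\cL-K$. Taking $\theta=1.001$ proves the first claim. The second is Cauchy's estimate on $|z|=1$.
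\end{proof}

For an integer $m\ge1$ and $\kappa>0$, put $x=m/\kappa$. On the line $z=x(1+is)$ consider the measure
\begin{equation}\label{mu}
d\mu_{m,\kappa}=\frac{m!}{\kappa^m}\frac{e^{\kappa z}}{z^{m+1}}\frac{dz}{2\pi i},\qquad
|d\mu_{m,\kappa}|\le C\sqrt m\,(1+s^2)^{-(m+1)/2}ds .
\end{equation}
We have $\int z^n d\mu_{m,\kappa}=m(m-1)\cdots(m-n+1)\kappa^{-n}$ for $0\le n<m$.

\begin{lemma}\label{saddle}
Fix $J\ge2$ and a constant $K$ that is large in terms of $J$. Let $N$ be large and $0.505\le x=m/\ell\le J$. If $|m-j\ell|>K$ for every integer $j$, then $a_m\sin\pi x>0$. If $|m-j\ell|\le K$, then
\[
a_m=\frac{\ell^{m-1}}{m!}\Omega'(j)\bigl(m-h_j+O_{J,K}(1/\ell)\bigr),\qquad
h_j=j\Bigl(\ell+\frac{\Gamma'}{\Gamma}(j)+\frac{\Gamma'}{\Gamma}(j+1)+\frac{L'}{L}(E,1+j)\Bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{line}, $a_m=(\ell^m/m!)\int\Omega\,d\mu_{m,\ell}$. The integrals of $(z-x)^n$ for $n=0,1,2,3$ are $1$, $0$, $-x/\ell$ and $2x/\ell^2$. The Euler product converges absolutely on the line, so $\Omega^{(4)}(z)\ll_J(1+|s|)^{2J+1}$. Taylor's formula and \eqref{mu} give
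\[
a_m=\frac{\ell^m}{m!}\Bigl(\Omega(x)-\frac{x}{2\ell}\Omega''(x)+O_J(\ell^{-2})\Bigr).
\]
The quotient $\Omega(x)/\sin\pi x$ is positive and $\asymp_J1$, which proves the first claim. For the second, expand at $x=j$ and note that $h_j=j\ell+j\Omega''(j)/(2\Omega'(j))$.
\end{proof}

\begin{lemma}\label{middle}
If $b_k\ge0$ for $0.02\cL\le k\le1.01\cL$, then $a_m>0$ for $0.99\cL\le m\le1.01\cL$.
\end{lemma}

\begin{proof}
In \eqref{conv} the terms with $k\ge0.02\cL$ are nonnegative, by Lemma \ref{gj}. Since $\xi(z)\ll Q^{0.51}$ for $|\Re z|\le0.51$, we have $b_k\ll Q^{0.51}2^k$. So the other terms total $O(Q^{1.53})$.

Choose $k=0.6\cL+O(1)$ with $(-1)^k=\omega$. The previous proof, with $\mu_{k,\cL}$ and $\Gamma(1+z)L(E,1+z)$, gives $b_k\gg\cL^k/k!\gg Q^{0.9}$. Lemma \ref{gj} gives $g_{m-k}\gg Q^{0.75}$. This term dominates the error.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
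We have $h_1=h(E)$ and $\Omega'(1)<0$. So Lemma \ref{saddle} proves (i), with the lower limit $1.01\cL$ in place of $0.51\log N$. Under the Riemann Hypothesis, Lemmas \ref{pos} and \ref{gj} give $a_m\ge b_rg_{m-r}>0$ for $r\le m\le0.99\cL$. Lemma \ref{middle} covers the remaining $m$.
\end{proof}

\begin{remark}
With $\theta=2$ in the proof of Lemma \ref{gj} we have $K=\gamma+2\log2<2$. This gives an explicit form of (ii), valid for every conductor: under the Riemann Hypothesis, \eqref{rule} holds for $r\le m\le h$ whenever $\sqrt N\ge2\pi e^{2h+2}$.
\end{remark}

\subsection{The family and its random model}

From now on $E$ is fixed, its conductor is called $q$, and implied constants may depend on $E$. Let $\lambda(n)\sqrt n$ be the $n$-th Dirichlet coefficient of $L(E,s)$ if $(n,2q)=1$, and put $\lambda(n)=0$ otherwise. For a completely multiplicative $\chi$ on the odd positive integers, with values in $\{0,\pm1\}$, put
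\[
F(z,\chi)=\sum_n\frac{\lambda(n)\chi(n)}{n^{1/2+z}}=\prod_{p}F_p(z,\chi),\qquad
P(W,\chi)=\sum_n\frac{\lambda(n)\chi(n)}{\sqrt n}W(\log n).
\]
Here $F_p=(1-\lambda(p)\chi(p)p^{-1/2-z}+\chi(p)^2p^{-1-2z})^{-1}$ for $p\nmid2q$, and $F_p=1$ otherwise. With $\widetilde W(w)=\int W(v)e^{vw}dv$ we have
\begin{equation}\label{mellin}
P(W,\chi)=\frac1{2\pi i}\int_{(1)}\widetilde W(w)F(w,\chi)\,dw .
\end{equation}
For $\nu\in\BZ$ let $\chi_\nu=(\frac{\nu}{\cdot})$. For squarefree $d$,
\[
L(E^{(d)},1+z)=\Pi_d(z)F(z,\chi_d),
\]
where $\Pi_d$ is the product of the Euler factors at $p\mid2q$. In $\Re z\ge-1/3$ the function $\log\Pi_d$ is holomorphic, $O(1)$, and real on the real axis.

We write $\BE$ for expectation when the $\chi(p)$ are independent, equal to $0$ with probability $1/p$, and otherwise equal to $\pm1$ with equal probability.

The prime number theorem for the symmetric square (see \cite[Chapter 5]{IK}; in the CM case it is that for Hecke characters) gives $\sum_{p\le x}\lambda(p^2)\ll_n x(\log x)^{-n}$ for every $n$. Estimate trivially when $\log p\le(1+|\Im s|)^{1/30}$, and sum by parts otherwise. This gives, for all $y,y'$,
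\begin{equation}\label{pnt}
\Bigl|\sum_{y<p\le y'}\lambda(p^2)p^{-s}\Bigr|\le\tfrac1{10}\log(1+|\Im s|)+O(1)\qquad(\Re s\ge1).
\end{equation}
So $1/L(s,\mathrm{sym}^2E)$, like $1/\zeta(s)$, is $O((1+|\Im s|)^{1/10})$ for $\Re s\ge1$. For $p\nmid 2q$ we have $\lambda(p)^2=1+\lambda(p^2)$ and
\[
\BE|F_p(\sigma+it,\chi)|^2=1+\frac{\lambda(p)^2+2\lambda(p^2)\cos(2t\log p)}{p^{1+2\sigma}}+O(p^{-3/2}).
\]
Hence, for $0<\sigma\le1$ and $0<\sigma\log y\le1$,
\begin{equation}\label{euler}
\BE\prod_{y<p\le y'}|F_p(\sigma+it,\chi)|^2\ll\frac{(1+|t|)^{1/2}}{\sigma\log y}.
\end{equation}

Finally, we recall Poisson summation from \cite[Lemmas 2.3 and 2.6]{S}; see also \cite[Lemmas 2.2 and 2.3]{Li}. For odd $n$,
\begin{equation}\label{poisson}
\sum_{\nu\in\BZ}\chi_\nu(n)e^{-\pi\nu^2/X^2}=\frac Xn\sum_{k\in\BZ}G_k(n)e^{-\pi(kX/n)^2}.
\end{equation}
The Gauss sum $G_k(n)$ is multiplicative in $n$, and is unchanged when $k$ is multiplied by a square prime to $n$. It satisfies $G_0(n)=n\BE\chi(n)$, $|G_k(n)|\le n$ and $G_k(p)=\chi_k(p)\sqrt p$. Moreover $G_k(p^2)=-p$ if $p\,\|\,k$, and $G_k(p^j)=0$ if $j\ge v_p(k)+2$.

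\section{Results on mollified moments of quadratic twists}

\subsection{The second moment}

For $0<\eps\le1/4$, let $\Delta_\eps\le\infty$ be the least constant such that
\[
\sum_{d\in\cD(K)}|F(it,\chi_d)|^2\le\Delta_\eps K^{1+\eps}(1+|t|)^4\qquad(K\ge1,\ t\in\mathbb R).
\]

\begin{lemma}\label{twisted}
Let $W$ be smooth and compactly supported, or a modulated Gaussian. Suppose that $\widetilde W(\sigma+it)\ll U^\sigma(1+|t-\tau|)^{-10}$ for $0\le\sigma\le1$, where $U>0$. Then for odd $a\ge1$, uniformly in $\eps$,
\[
\sum_{\nu}e^{-\pi\nu^2/X^2}\chi_\nu(a)|P(W,\chi_\nu)|^2
=X\,\BE\bigl[\chi(a)|P(W,\chi)|^2\bigr]+O\bigl(\Delta_\eps a^2(1+|\tau|)^6U(U^2/X)^\eps\bigr).
\]
\end{lemma}

\begin{proof}
Open the square and apply \eqref{poisson}. The frequency $k=0$ gives the main term. Write the others as $k=k_1k_2^2$, with $k_1$ squarefree and $k_2\ge1$. Put $W_1=W$ and $W_2=\overline W$. By Mellin inversion, a given $k_1$ contributes
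\[
\frac{X}{(2\pi i)^3}\iiint\frac{\Gamma(s/2)}{2\pi^{s/2}}\Bigl(\frac a{X|k_1|}\Bigr)^s\,\widetilde W_1(z_1+s-\tfrac12)\widetilde W_2(z_2+s-\tfrac12)\,Z\,dz_1dz_2ds .
\]
Here $\Re z_1=\Re z_2=2$, we may choose $\Re s=\sigma\in\{3/4,3/2\}$, and
\[
Z=\sum_{n_1,n_2,k_2}\frac{\lambda(n_1)\lambda(n_2)}{n_1^{z_1}n_2^{z_2}k_2^{2s}}\frac{G_{k_1k_2^2}(an_1n_2)}{an_1n_2}=\prod_pZ_p .
\]
Let $\Re z_1,\Re z_2\ge0$. Every $Z_p$ is $O(1)$. For $p\nmid2qa$ the terms with $p\mid k_2$ contribute $O(p^{-3/2})$. The other terms sum to $1+\lambda(p)\chi_{k_1}(p)p^{-1/2}(p^{-z_1}+p^{-z_2})$ if $p\nmid k_1$, and to $1-\kappa_p/p$ if $p\mid k_1$, where
\[
\kappa_p=\lambda(p^2)(p^{-2z_1}+p^{-2z_2})+(1+\lambda(p^2))p^{-z_1-z_2}.
\]
In both cases $Z_p=F_p(z_1,\chi_{k_1})F_p(z_2,\chi_{k_1})(1-\kappa_p/p+O(p^{-3/2}))$. Therefore
\[
Z=\frac{F(z_1,\chi_{k_1})F(z_2,\chi_{k_1})\,Z^*}{\zeta(1+z_1+z_2)\prod_{w=2z_1,\,2z_2,\,z_1+z_2}L(1+w,\mathrm{sym}^2E)},
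\]
where $Z^*$ is an absolutely convergent product of size $O(a^{1/2})$.

Move $z_1$ and $z_2$ to the imaginary axis, and put $K_0=U^2/X$. The contribution of $k_1$ is
\[
\ll a^2\frac XU\Bigl(\frac{K_0}{|k_1|}\Bigr)^\sigma\Bigl(\int\frac{(1+|t|)\,|F(it,\chi_{k_1})|}{(1+|t-\tau|)^{10}}dt\Bigr)^2 .
\]
Take $\sigma=3/4$ for $|k_1|\le K_0$ and $\sigma=3/2$ otherwise. By Minkowski's inequality and dyadic summation, the total is $\ll\Delta_\eps a^2(1+|\tau|)^6(X/U)K_0^{1+\eps}$.
\end{proof}

The next lemma is essentially due to Li \cite{Li}, who treats level one. We prove it because we need every level, and because the exponent of the logarithm matters.

\begin{lemma}\label{second}
We have $\Delta_\eps\ll\eps^{-2}$. In particular, for $X\ge2$,
\[
\sum_{d\in\cD(X)}|F(it,\chi_d)|^2\ll X(\log X)^2(1+|t|)^4.
\]
\end{lemma}

\begin{proof}
Let $d\in\cD(K)$, $T=1+|\tau|$ and $Q=\sqrt{N_d}/2\pi$. By the functional equation,
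\[
|L(E^{(d)},1+i\tau)|\le\frac1\pi\Bigl|\int_{(1)}L(E^{(d)},1+i\tau+w)Q^w\frac{\Gamma(1+i\tau+w)}{\Gamma(1+i\tau)}e^{2w^2}\frac{dw}w\Bigr| .
\]
Let $p$ be $1$ or a prime. Then $L(E^{(d)},1+z)/F(z,\chi_{dp^2})$ is holomorphic and uniformly bounded for $\Re z\ge-1/4$. With $W_u(v)=e^{-(v-u)^2/4-i\tau v}$ we have
\[
2\sqrt\pi\, e^{w^2}F(i\tau+w,\chi)=\int P(W_u,\chi)e^{-uw}du .
\]
Insert this, and move $w$ to $\Re w=-1/4$ when $e^u\le QT$. We obtain
\begin{equation}\label{afe}
F(i\tau,\chi_d)\ll\int|P(W_u,\chi_{dp^2})|\min(1,KTe^{-u})\,du .
\end{equation}
Heath-Brown's large sieve \cite[Corollary 2]{HB} gives $\sum_{d\in\cD(K)}|P(W_u,\chi_d)|^2\ll_\eps(K+e^u)^{1+\eps}$ for $u\ge0$. For $u<0$ we have $P(W_u,\chi)\ll e^{-u^2/4}$. So \eqref{afe} with $p=1$ shows that $\Delta_\eps$ is finite.

Now let $p$ run over the first $J=\lceil J_0T^3\rceil$ primes, the largest being $p_J$, and put $X=Kp_J^2\ge KT^2$. The integers $dp^2$ are distinct and at most $X$ in absolute value. By Plancherel's theorem and \eqref{euler} (applied to finite Euler products, followed by Fatou's lemma),
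\[
\int\BE|P(W_u,\chi)|^2e^{-\eps u}du\ll\eps^{-1}T^{1/2}.
\]
Square \eqref{afe}, sum over $d$ and $p$, and apply Minkowski's inequality and Lemma \ref{twisted} with $U=e^u$. Using Cauchy--Schwarz in $u$ for the main term, we get
\[
J\sum_{d\in\cD(K)}|F(i\tau,\chi_d)|^2\ll X\eps^{-2}T^{1/2}(KT)^\eps+\Delta_\eps T^6(KT)^{1+2\eps}X^{-\eps}.
\]
The last term is at most $\Delta_\eps T^7K^{1+\eps}$, and $p_J^2/J\ll J^{13/12}$. Hence $\Delta_\eps\ll J_0^{13/12}\eps^{-2}+\Delta_\eps/J_0$, and it suffices to take $J_0$ large.
\end{proof}

\subsection{A maximal inequality}

Let $X$ be large and $D=\log X$. For integers $j$ and $r$ put
\[
S_j(z)=\sum_{2^{j-1}<\log p\le2^j}\log F_p(z,\chi),\qquad \cE_r=\exp\sum_{j\le r}S_j(0)>0 .
\]
Thus $S_j=0$ for $j\le0$. In statements about $d$ we take $\chi=\chi_d$.

For a finite sum $M=\sum_a x_a\chi(a)$ put $\|M\|=\sum_a|x_a|a^2$. This is submultiplicative, and by periodicity
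\begin{equation}\label{period}
\sum_{|\nu|\le X}M(\chi_\nu)=2X\,\BE M+O(\|M\|).
\end{equation}
For $\Re z\ge-2^{-j-1}$, each term of $S_j(z)$ has the form $x_p\chi(p)+y_p\chi(p^2)$, with $|x_p|\le Cp^{-1/2}$ and $|y_p|\le C/p$. So $1+\|S_j(z)\|\le\exp(C2^j)$. The sum of $1/p$ over each block is bounded, so Hoeffding's inequality gives $\BE|S_j(z)|^{2n}\le(Cn)^n$ and $\BE e^{10|S_j(z)|}\le C$. By \eqref{period}, there is $0<c_0\le1$ such that
\begin{equation}\label{moments}
\sum_{d\in\cD(X)}|S_j(z)|^{2n}\le X(Cn)^n\qquad(1\le n\le c_0D/2^j,\ \Re z\ge-2^{-j-1}).
\end{equation}

Let $e_K(x)=\sum_{n\le K}x^n/n!$, so that
\begin{equation}\label{trunc}
|e^x-e_K(x)|\le2^{-K}e^{2|x|}.
\end{equation}
For $B\ge1$, $0<\theta\le1$ and integers $r',r$, define
\[
M(r',r;\theta,B)=\prod_{r'<j\le r}e_{K_j}(-\theta S_j(0)),\qquad K_j=20\lceil B+r-j\rceil .
\]
Its norm is at most $\exp(CB2^r)$. Fix $0<c_1\le c_0/8$ so small that this is at most $e^{H/8}$ whenever $B2^r\le c_1H$.

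Suppose that $B2^r\le c_1D$. By \eqref{moments} with $n=\lceil B+r-j\rceil$, all but $O(Xe^{-B})$ of the $d\in\cD(X)$ satisfy $|S_j(0)|\le B+r-j$ for every $j\le r$. For these $d$, \eqref{trunc} gives
\begin{equation}\label{mimic}
M(r',r;\theta,B)\asymp(\cE_{r'}/\cE_r)^\theta\qquad\text{for all }r'\le r.
\end{equation}

Let $\cH$ be the set of those numbers $D,D/2,D/4,\dots$ that are at least $D^{1/20}$, and let $H_0$ be the least of them. Let $\cW(H)$ be the set of smooth complex functions $W(v)$ supported on $H\le D-v\le8H$, with $|W^{(n)}|\le H^{-n}$ for $0\le n\le C_0$. Here $C_0$ is a large absolute integer. Given $1\le A\le c_1D$, let $R\ge0$ be the largest integer with $A2^R\le c_1D$.

\begin{proposition}\label{maximal}
For all but $O(Xe^{-A})$ of the $d\in\cD(X)$ we have
\begin{gather}
P(W,\chi_d)\ll e^{3A}(D/H)^{3/2}\cE_R\qquad\text{for all }H\in\cH,\ W\in\cW(H),\label{maxa}\\
\int\frac{|F(it,\chi_d)|}{(1+|t|)^4}\,dt\ll e^{3A}D^{9/5}\cE_R .\label{maxb}
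\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: comparison of Euler products.} Let $0\le r\le R$ and $M=M(r,R;1/4,A)$. For $p\nmid2q$,
\[
\BE F_p(0,\chi)^{-1/2}=1+\frac{4-\lambda(p)^2}{8p}+O(p^{-3/2}).
\]
By \eqref{trunc}, $\BE\, e_{K_j}(-S_j(0)/4)^2=(1+O(2^{-K_j}))\BE e^{-S_j(0)/2}$. So independence and \eqref{pnt} give $\BE M^2\ll2^{3(R-r)/8}$. By \eqref{period}, we have $M^2\le e^A2^{2(R-r)/5}$ apart from $O(Xe^{-A}2^{-(R-r)/40})$ values of $d$. Sum over $r$ and use \eqref{mimic}. Outside a set of size $O(Xe^{-A})$ we obtain
\begin{equation}\label{ratio}
\cE_r\ll e^{2A}2^{4(R-r)/5}\cE_R\qquad\text{for all }r\le R.
\end{equation}
Negative $r$ are included, because $\cE_r=1$ for $r\le0$.

By Lemma \ref{second} and Chebyshev's inequality, the integral in \eqref{maxb} is at most $e^AD$ apart from $O(Xe^{-2A})$ values of $d$. Together with \eqref{ratio} for $r=0$, this proves \eqref{maxb}.

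\emph{Step 2: a mollified second moment.} Fix $H\in\cH$. Put $B=A+\frac1{10}\log(D/H)$, let $r\le R$ be the largest integer with $B2^r\le c_1H$, and let $M=M(\min(0,r),r;1,B)$. Fix a smooth $\Phi$ supported on $[1/2,9]$ and equal to $1$ on $[1,8]$. Put $W_t(v)=\Phi((D-v)/H)e^{-itv/H}$. Integration by parts gives
\begin{equation}\label{decay}
\widetilde W_t(\sigma+iy)\ll_n H(Xe^{-H/2})^\sigma(1+|Hy-t|)^{-n}\qquad(\sigma\ge0).
\end{equation}
Apply Lemmas \ref{twisted} and \ref{second}, with $\eps=1/D$, to each term of $M^2$. By positivity,
\[
\sum_{d\in\cD(X)}|MP(W_t,\chi_d)|^2\ll X\,\BE|MP(W_t,\chi)|^2+\|M\|^2H^2D^2(1+|t|)^6Xe^{-H/2}.
\]
The last term is $O(X(1+|t|)^6)$, since $\|M\|^2\le e^{H/4}$ and $H\ge D^{1/20}$.

For the expectation, note that only $n\le X$ occur in $P(W_t,\chi)$. So in \eqref{mellin} we may replace $F$ by $\prod_{p\le X}F_p$ and integrate over $\Re w=1/D$. Put $\delta_p=\min(1,|w|\log p)$. The variable $\log F_p(w,\chi)-\log F_p(0,\chi)$ has size at most $C\delta_pp^{-1/2}$, and its mean has size at most $C\delta_p/p$. With \eqref{trunc} this gives
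\[
\BE\bigl|e_{K_j}(-S_j(0))e^{S_j(w)}\bigr|^2\le\exp\bigl(C\min(1,2^j|w|)+C2^{-K_j}\bigr)\qquad(j\le r).
\]
Use \eqref{euler} for the primes with $\log p>2^r$. Then
\[
\BE\Bigl|M\prod_{p\le X}F_p(w,\chi)\Bigr|^2\ll(2+H|w|)^C\frac{D}{2^r}.
\]
By \eqref{decay} and Minkowski's inequality we conclude that
\begin{equation}\label{molli}
\sum_{d\in\cD(X)}|MP(W_t,\chi_d)|^2\ll X\frac{BD}{H}(1+|t|)^C ,
\end{equation}
with $C$ independent of $C_0$. We take $C_0\ge C+4$.

\emph{Step 3: all weights at once.} By Fourier inversion, every $W\in\cW(H)$ equals $\int\phi(t)W_t\,dt$ for some $\phi(t)\ll(1+|t|)^{-C_0}$. Hence
\[
\sup_{W\in\cW(H)}|P(W,\chi_d)|\ll P^*(d):=\int|P(W_t,\chi_d)|(1+|t|)^{-C_0}dt .
\]
By \eqref{molli}, $\sum_d(MP^*)^2\ll XBD/H$. Chebyshev's inequality and \eqref{mimic} now give $P^*\ll e^B(D/H)^{1/2}\cE_r$ apart from $O(Xe^{-B})$ values of $d$. Summed over $H\in\cH$, these exceptions number $O(Xe^{-A})$. Finally $2^{R-r}\ll(B/A)(D/H)\ll(D/H)^{9/8}$. So \eqref{ratio} gives \eqref{maxa}, the exponent being $\frac1{10}+\frac12+\frac9{10}=\frac32$.
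\end{proof}

\subsection{The variation of a long Euler product}

Let $Y$ be the power of $2$ with $c_0D/8<Y\le c_0D/4$, and put
\[
\cF(z)=\prod_{\log p\le2Y}F_p(z,\chi_d).
\]

\begin{lemma}\label{regular}
For all but $O(Xe^{-A})$ of the $d\in\cD(X)$ the following holds. Let $k\ge CA$, $k/2\le\delta D\le2k$, $\Re z\ge\delta/2$ and $s=|z-\delta|/\delta$. Then
\begin{align*}
|\log\cF(z)-\log\cF(\delta)|&\le C\sqrt{A+\log k}\,\min(s,\sqrt s),\\
|\log\cF(\delta)-\log\cE_R|&\le C\sqrt{A+\log k}\,\log k .
\end{align*}
\end{lemma}

\begin{proof}
For $2\le2^j\le2Y$, define $S_j^*\ge0$ by
\[
(S_j^*)^4=2^j\int_{\Re w=-2^{-j-1}}|S_j(w)|^4|2+2^jw|^{-2}|dw| .
\]
Apply Cauchy's formula to $S_j(z)^4\exp(2^{j+1}z)(2+2^jz)^{-2}$ in the half-plane to the right of this line. It shows that this function is at most $C(S_j^*)^4$ in absolute value for $\Re z\ge-2^{-j-2}$. Hence
\begin{equation}\label{hardy}
|S_j(z)|+2^{-j}|S_j'(z)|\le CS_j^*\exp(-2^{j-1}\Re z)(1+2^j|z|)^{1/2}\qquad(\Re z\ge0).
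\end{equation}
By H\"older's inequality, \eqref{moments} holds for $S_j^*$ when $n\ge2$. Take $n=2\lceil A+R-j\rceil$ for $j\le R$. For the $O(\log2A)$ indices $j>R$, take $n=\max(2,\lceil A2^{R-j}\rceil)$ and allow $Xe^{-2A}$ exceptions for each. Outside a set of size $O(Xe^{-A})$ we get
\begin{equation}\label{star}
S_j^*\le C\sqrt{A+R-j}\quad(j\le R),\qquad S_j^*\le C\sqrt A\exp(2^{j-R})\quad(j>R).
\end{equation}

Put $y_j=2^j\delta$. As $k\ge CA$, we have $10\le y_R\le2k$. So $S_j^*\le C(A+\log k+|\log y_j|)^{1/2}e^{y_j/10}$ for all $j$. By \eqref{hardy},
\[
|S_j(z)-S_j(\delta)|\le CS_j^*e^{-y_j/4}\min(1,y_js)(1+y_j+y_js)^{1/2}\le CS_j^*\,y_j^{1/2}e^{-y_j/5}\min(s,\sqrt s).
\]
Summing over $j$ proves the first estimate. The second follows from \eqref{star}, since \eqref{hardy} gives $|S_j(\delta)-S_j(0)|\le CS_j^*\min(1,y_j)$ for $j\le R$, and $|S_j(\delta)|\le CS_j^*e^{-y_j/3}$ for $j>R$.
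\end{proof}

\section{The proofs of Theorem \ref{thm2} and Theorem \ref{thm3}}

In this section $d$ is squarefree and $X/2<|d|\le X$. The symbols $a_m$, $b_k$, $\beta_k$, $g_j$, $\cL$ and $\ell$ refer to $E^{(d)}$. In particular $\cL=D+O(1)$.

\begin{proposition}\label{key}
There is an absolute constant $C_1$ with the following property. Let $A\le c_1D$ be large in terms of $E$. For all but $O(Xe^{-A})$ values of $d$,
\begin{align}
|\beta_k|&\ll e^{3A}k^C\,\cE_R\,\cL^k/k! &&(2\le k\le1.01\cL),\label{upper}\\
\beta_k&\ge e^{-k/10}\,\cE_R\,\cL^k/k! &&(C_1A\le k\le1.01\cL).\label{lower}
\end{align}
\end{proposition}

\begin{proof}
Discard the exceptional sets of Proposition \ref{maximal} and Lemma \ref{regular}, and let $2\le k\le1.01\cL$. Put $\Gamma_d(z)=\Gamma(1+z)\Pi_d(z)$. Then $\beta_k=P(W,\chi_d)$, where
\[
W(v)=V(\cL-v),\qquad V(u)=\frac1{2\pi i}\int_{(2)}\Gamma_d(z)e^{uz}\frac{dz}{z^{k+1}} .
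\]
For $0\le n\le C_0$ we have
\begin{equation}\label{V}
V^{(n)}(u)\ll e^{2u}2^{-k}\quad(u\in\mathbb R),\qquad
u^nV^{(n)}(u)\ll k^C\frac{\max(u,k/2)^k}{k!}\quad(u\ge1).
\end{equation}
The first bound is immediate, and it implies the second when $u\le k/2$. For $u>k/2$, move the line to $\Re z=k/u$ if $n<k$, and to $\Re z=-1/4$ if $n\ge k$.

Let $\rho$ be the density of $1+\zeta(3/2)^{-1}\sum_{n\ge1}n^{-3/2}t_n$, where the $t_n$ are independent and uniform on $[0,1]$. It is smooth and supported on $[1,2]$. The product formula for $\widetilde\rho$ gives
\begin{equation}\label{rho}
|\widetilde\rho(w)|\le C\exp(\Re w-|w|^{1/2})\qquad(\Re w\le0).
\end{equation}
Put $\psi(v)=\int_v^\infty\rho$. We split $W$ into the head $W(v)\psi(v/Y)$ and the tail $W(v)(1-\psi(v/Y))$.

\emph{The tail.} For $v\ge0$ we have
\[
1=\psi\Bigl(\frac{D-v}{H_0}\Bigr)+\sum_{H\in\cH}\Bigl[\psi\Bigl(\frac{D-v}{2H}\Bigr)-\psi\Bigl(\frac{D-v}{H}\Bigr)\Bigr].
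\]
On the piece of the tail indexed by $H$, the variable $u=\cL-v$ satisfies $u\asymp H$ and $u\le\cL-Y\le e^{-c}\cL$. Since $k\ge2$,
\[
\bigl(\max(u,k/2)/\cL\bigr)^k\ll k^2e^{-ck}(H/D)^2 .
\]
By \eqref{V}, this piece is $O(k^Ce^{-ck}(H/D)^2\cL^k/k!)$ times an element of $\cW(H)$. We apply \eqref{maxa}, and note that $\sum_{H\in\cH}(H/D)^{1/2}\ll1$.

The remaining piece $W_0$ is supported on $u\le3H_0$. In the same way,
\[
\int\bigl(|W_0|+|W_0^{(4)}|\bigr)\ll k^Ce^{-ck}H_0^3D^{-2}\cL^k/k! .
\]
For this piece we move \eqref{mellin} to $\Re w=0$ and apply \eqref{maxb}, noting that $H_0^3D^{-1/5}\ll1$. Altogether the tail contributes
\begin{equation}\label{tail}
O\bigl(k^Ce^{3A-ck}\,\cE_R\,\cL^k/k!\bigr).
\end{equation}

\emph{An upper bound for the head.} Put $\delta=k/\cL$. Multiplying a weight by $\psi(-\delta v)$ does not change its values at the points $\log n$. After this multiplication the head is supported on $-2/\delta\le v\le2Y$, where $(u/\cL)^k\le e^2$. So it is $O(k^C\cL^k/k!)$ times an element of $\cW(D/2)$. Now \eqref{maxa} and \eqref{tail} prove \eqref{upper}.

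\emph{Evaluation of the head.} In the notation \eqref{mu}, the head contributes
\[
\frac{\cL^k}{k!}\int\Gamma_d(z)F^\flat(z)\,d\mu_{k,\cL},\qquad
F^\flat(z)=\sum_n\frac{\lambda(n)\chi_d(n)}{n^{1/2+z}}\psi\Bigl(\frac{\log n}Y\Bigr),
\]
where $z=\delta(1+is)$. Let $\eta>0$ be a small absolute constant, let $C_1$ be large in terms of $\eta$, and let $k\ge C_1A$. The two bounds of Lemma \ref{regular} then hold with $\eta\sqrt k$ in place of $C\sqrt{A+\log k}$. In particular $\cF(\delta)\ge e^{-\eta k}\cE_R$.

Applying \eqref{maxa} to $e^{-zv}\psi(v/Y)\psi(-\delta v)$ gives $F^\flat(z)\ll e^{3A}(k(1+|s|))^{C_0}\cE_R$. By \eqref{mu}, the range $|s|>1$ therefore contributes no more than \eqref{tail}.

For $|s|\le1$ we use
\[
F^\flat(z)=\frac1{2\pi i}\int_{(1)}\cF(z+w)\widetilde\rho(Yw)\frac{dw}w
\]
and move the line to $\Re w=-\delta/2$. There $|z+w-\delta|\le3|w|$, so for small $\eta$,
\[
|\cF(z+w)|\le\cF(\delta)\exp\bigl(\eta\sqrt{3\cL|w|}\bigr)\le\cF(\delta)\exp\bigl(\tfrac12\sqrt{Y|w|}\bigr).
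\]
Since $Y\delta\ge ck$, \eqref{rho} gives $F^\flat(z)=\cF(z)+O(e^{-ck}\cF(\delta))$. Also, as $k$ is large in terms of $E$, Lemma \ref{regular} gives
\[
\Bigl|\frac{\Gamma_d(z)\cF(z)}{\Gamma_d(\delta)\cF(\delta)}-1\Bigr|\le e^{2\eta\sqrt k|s|}-1 .
\]
On $|s|\le1$ we have $|d\mu_{k,\cL}|\le C\sqrt ke^{-ks^2/4}ds$, so the right side integrates to at most $C\eta$. This range has $\mu_{k,\cL}$-measure $1+O(e^{-ck})$. Hence
\[
\frac{k!}{\cL^k}\beta_k\ge\tfrac12\Gamma_d(\delta)\cF(\delta)-O\bigl(k^Ce^{3A-ck}\cE_R\bigr),
\]
with $c$ independent of $\eta$ and $C_1$. Since $\Gamma_d(\delta)\gg1$, taking $\eta$ small and then $C_1$ large proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The finitely many $d$ with $N_d$ bounded matter only when $m_0$ is bounded, and may be ignored. The indices $m>1.01\cL$ are covered by the proof of Theorem \ref{thm1}(i). We shall show, for each $m$, that the number of $d$ with $X/2<|d|\le X$, $m\le1.01\cL$ and $a_m\le0$ is $O(Xe^{-cm})$. Summing over $m\ge m_0$ and over dyadic ranges then gives the first assertion.

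We may assume that $m$, and hence $X$, is large in terms of $E$. Apply Proposition \ref{key} with $A=m/(100C_1)$, taking $C_1\ge1/c_1$. Outside the exceptional set, $b_k\ge0$ for $m/100\le k\le1.01\cL$. If $m\ge0.99\cL$, then $a_m>0$ by Lemma \ref{middle}.

Suppose that $m<0.99\cL$. By Lemma \ref{gj}, every $g_{m-k}$ in \eqref{conv} is positive and $\asymp\cL^{m-k}/(m-k)!$. The terms with $k\ge m/100$ are nonnegative, and so are those with $k=0,1$, by Lemma \ref{pos}. By \eqref{upper}, the other terms total
\[
\ll\cE_R\frac{\cL^m}{m!}\,e^{3A}m^C\sum_{k<m/100}\binom mk\ll\cE_R\frac{\cL^m}{m!}\,e^{m/10}.
\]
Choose $k$ with $|k-m/2|\le1$ and $(-1)^k=\omega_d$. By \eqref{lower}, this one term is
\[
\gg\cE_R\frac{\cL^m}{m!}\,e^{-k/10}\binom mk\gg\cE_R\frac{\cL^m}{m!}\,e^{m/2}.
\]
So $a_m>0$.

To deduce \eqref{count}, take $m_0=m\ge1$. The $d$ for which $m$ exceeds the upper limit satisfy $|d|\ll e^{m/2}\le Xe^{-m/2}$.
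\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Theorem \ref{thm2}, or Theorem \ref{thm1}(ii) under the Riemann Hypothesis, covers $m\le3D/2$. It remains to show that only $o(X)$ values of $d$ have $a_m=0$ for some $3D/2\le m\le X^{1/2}$.

The ratio $N_d/d^2$ depends only on $d$ modulo $16q^2$. So an interval of length $\eps$ contains $\ell=\ell_d$ for $O(\eps X+1)$ values of $d$. Fix an interval $I$ of length $O(1)$ that contains every $[\ell_d-1,\ell_d+1]$. Let $J$ be a large fixed integer.

\emph{The range $3D/2\le m\le JD$.} By Lemma \ref{saddle}, $a_m=0$ forces some $h_j$ with $1\le j\le J$ to lie within $O_J(1/D)$ of an integer. Given $\eps>0$, there is a modulus such that the class of $d$ determines $N_d/d^2$, and determines every $h_j-j\ell_d$ to within $\eps$. This follows from absolute convergence of the Euler product. In each class, $\ell_d$ is then confined to $O_J(1)$ intervals of length $O(\eps)$. So this range gives $O_J(\eps X)+O_{J,\eps}(1)$ exceptions, which is $o(X)$ since $\eps$ is arbitrary.

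\emph{The range $JD\le m\le X^{1/2}$.} We use a complex saddle point, as in work on the Stieltjes constants \cite{KC}. Regard $\ell\in I$ as a real variable, and put
\[
f(z)=(\ell+i\pi)z+2\log\Gamma(z)-m\log z,\qquad I_m(\ell)=\frac1{2\pi i}\int_{(1)}e^{f(z)}dz .
\]
At $\ell=\ell_d$, \eqref{line} gives
\begin{equation}\label{imag}
\pi a_m=\Im\Bigl(\frac1{2\pi i}\int_{(1)}e^{f(z)}L(E^{(d)},1+z)\,dz\Bigr).
\end{equation}
Let $x>0$ solve $m/x=\ell+2\Gamma'(x)/\Gamma(x)$, so that $x\asymp m/D$ and $f'(x)=i\pi$. For $|z-x|\le x/2$ we have $f''(z)=mz^{-2}(1+O(1/D))$ and $f'''(z)\ll m/x^3$. Hence $f'$ has a zero
\[
z_0=x-i\pi x^2/m+O(x/D^2).
\]
Move the integrals to the line $z=z_0+it$. On it,
\[
\Re f(z)\le\Re f(z_0)-cm\log(1+t^2/x^2).
\]
For $|t|\le x/10$ this follows from the formula for $f''$. For larger $|t|$, Stirling's formula bounds $\Re f(z)-\Re f(z_0)$ by $-(m-2\Re z_0)\log|z/z_0|+O(x)$, which suffices.

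Laplace's method now gives $|I_m|\asymp|e^{f(z_0)}|x/\sqrt m$, together with
\[
\int t^2|e^f|\,dt\ll|I_m|x^2/m,\qquad \int te^f\,dt\ll|I_m|x/m .
\]
In the last integral the Gaussian term vanishes by symmetry. So if $g$ is holomorphic and $x|g'|+x^2|g''|\le K$ on the line, then
\begin{equation}\label{laplace}
\frac1{2\pi i}\int ge^f dz=I_m\bigl(g(z_0)+O(K/m)\bigr).
\end{equation}

Taking $g(z)=z$ gives $dI_m/d\ell=I_{m-1}=I_m(z_0+O(1/D))$. Here $-\Im z_0\asymp x/D$, and $x\gg J$ is large. We can therefore choose continuous arguments $\phi_m(\ell)$ of $I_m(\ell)$ with
\begin{equation}\label{phase}
-\phi_m'(\ell)\asymp x/D,\qquad\phi_m(\ell)-\phi_{m-1}(\ell)\asymp1/D ,
\end{equation}
both quantities being positive.

Next take $g(z)=L(E^{(d)},1+z)$. This function is real on the real axis, and $g-1$, $g'$, $g''$ are $O(2^{-\Re z})$. So the last factor in \eqref{laplace} has argument $O(xe^{-x/2}/D)$. By \eqref{imag} and \eqref{phase}, $a_m=0$ forces $\ell_d$ to lie within $O(e^{-x/2})$ of a point $\ell\in I$ with $\phi_m(\ell)\in\pi\BZ$.

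We count the pairs $(m,\ell)$ of this kind with $jD\le m<(j+1)D$, so that $x\asymp j$. By \eqref{phase}, only $O(1+j/D)$ multiples of $\pi$ occur. Each occurs for $O(\min(j,D))$ values of $m$, and for at most one $\ell$ when $m$ is given. So there are $O(j)$ pairs, and the number of exceptional $d$ in this range is
\[
\ll\sum_{J\le j\le X^{1/2}/D}j\,(Xe^{-cj}+1)\ll Xe^{-cJ/2}+X/D^2 .
\]
Letting $X\to\infty$ and then $J\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFH} D. Bump, S. Friedberg, J. Hoffstein, \emph{Nonvanishing theorems for $L$-functions of modular forms and their derivatives}, Invent. Math. 102 (1990), 543--618.
\bibitem{BT} A. Burungale, Y. Tian, \emph{A rank-zero $2$-converse to the Gross--Zagier and Kolyvagin theorem}, arXiv:2611.11566.
\bibitem{GZ} B. Gross, D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. 84 (1986), 225--320.
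\bibitem{Guo} J. Guo, \emph{On the positivity of the central critical values of automorphic $L$-functions for $GL(2)$}, Duke Math. J. 83 (1996), 157--190.
\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995), 235--275.
\bibitem{IK} H. Iwaniec, E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{KC} C. Knessl, M. Coffey, \emph{An effective asymptotic formula for the Stieltjes constants}, Math. Comp. 80 (2011), 379--386.
\bibitem{KMV} E. Kowalski, P. Michel, J. VanderKam, \emph{Non-vanishing of high derivatives of automorphic $L$-functions at the center of the critical strip}, J. Reine Angew. Math. 526 (2000), 1--34.
\bibitem{Li} X. Li, \emph{Moments of quadratic twists of modular $L$-functions}, Invent. Math. 237 (2024), 697--733.
\bibitem{OA1} OpenAI, \emph{Goldfeld's analytic density conjecture and the $2$-converse for elliptic curves}, preprint (2026), github.com/openai/math.
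\bibitem{OA2} OpenAI, \emph{The mean analytic rank of quadratic twists of elliptic curves}, preprint (2026), github.com/openai/math.
\bibitem{RS} M. Radziwi\l\l, K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. 202 (2015), 1029--1068.
\bibitem{Sm} A. Smith, \emph{The Birch and Swinnerton-Dyer conjecture implies Goldfeld's conjecture}, preprint (2025).
\bibitem{S} K. Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=1/2$}, Ann. of Math. 152 (2000), 447--488.
\bibitem{SY} K. Soundararajan, M. Young, \emph{The second moment of quadratic twists of modular $L$-functions}, J. Eur. Math. Soc. 12 (2010), 1097--1116.
\bibitem{WZ} T. Wei, S. Zhai, \emph{On the coefficients of the Taylor expansion of $L$-functions of elliptic curves}, arXiv:2605.09251.
\bibitem{YZ} Z. Yun, W. Zhang, \emph{Shtukas and the Taylor expansion of $L$-functions}, Ann. of Math. 186 (2017), 767--911.
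\end{thebibliography}

\end{document}
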